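\documentclass[11pt]{amsart}
\usepackage{latexsym,amsmath,amsfonts,amssymb,cite}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prs}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\res}{Res}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Subconvexity for Kubota's Dirichlet series]{Subconvexity for
Kubota's Dirichlet series and the coefficients of metaplectic theta
functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Kubota's Dirichlet series} is the generating series of the
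$n^{th}$ order Gauss sums $g(m,c)$ over a number field.  It is the Weyl
group multiple Dirichlet series of rank one, and its residue gives the
$m^{th}$ Fourier coefficient of the theta function on the $n$-fold cover
of $GL_2$.  Convexity bounds both this coefficient and the central value
of the series by $|m|^{1/4+\eps}$.  Although the series has no Euler
product, we show for every $n\geq 3$ that the Lindel\"of hypothesis for
Hecke characters of finite order lowers the exponent to
$\frac14-\frac1{4n}$.  Without any hypothesis we obtain the bound
$|m|^{1/4}\log\log|m|/\log|m|$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Weyl group multiple Dirichlet series are assembled from Kubota's
Dirichlet series of $n^{th}$ order Gauss sums \cite{kub}.  As one sees
in the treatment of type $A_2$ by Chinta and Gunnells \cite{cg}, each
simple reflection comes from Kubota's functional equation, and the
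estimates come from the accompanying convexity bound.  The residues of
Kubota's series are the Fourier coefficients $\tau(m)$ of a theta
function on the $n$-fold cover of $GL_2$, and understanding them is one
of the oldest problems of the subject.  Hecke theory determines them in
two cases:
\begin{enumerate}
\item $n=2$, where they are supported on squares, and
\item $n=3$, where they are cubic Gauss sums, as Patterson \cite{pat77}
discovered.
\end{enumerate}
For $n\geq4$ the Whittaker model is not unique, and the Hecke relations
leave $\tau(m)$ undetermined even for $m$ prime \cite{kp}.  Formulas
were proposed in \cite{ep} for $n=4$ and in \cite{cfh,bh} for $n=6$, but
for general $n$ there is no candidate.

In this paper we study the size of $\tau(m)$.  One expects
$\tau(m)\ll|m|^{\eps}$ for squarefree $m$, while convexity gives
$|m|^{1/4+\eps}$ \cite{pat87}.  We know of no improvement in the
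literature for general $m$ and any $n\geq4$; see \cite{ddhl,dipp} for
recent accounts.  To improve the exponent is to solve a subconvexity
problem for a series with no Euler product.  We show that this problem
can be transferred, for every $n$, to ordinary Hecke $L$-functions.

To state the result we need some notation.  Let $n\geq3$, and let $K$ be
a number field containing the $n^{th}$ roots of unity, which we identify
with those in $\C$.  Thus $K$ is totally complex.  Fix a finite set $S$
of places, containing the infinite places, the ramified places and those
dividing $n$, such that the ring $\OO$ of $S$-integers is a principal
ideal domain.  Put $K_S=\prod_{v\in S}K_v$, and put $|c|=\#(\OO/c\OO)$
for nonzero $c\in\OO$.  Fix an additive character $e$ of $K_S$ for which
$\OO$ is its own annihilator.  We write $\bigl(\frac ac\bigr)$ for the
$n^{th}$ power residue symbol, which is $0$ if $(a,c)\neq1$, and we put
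\[
g(m,c)=\sum_{x\bmod c}\prs xc\,e\Bigl(\frac{mx}c\Bigr).
\]

The elements of the finite group $\CC=K_S^\times/K_S^{\times n}$ will be
called \emph{classes}.  They replace the degrees modulo $n$ that appear
in \cite{cg}.  For $\eta\in\CC$, a sum over $c\in\eta$ always means a
sum over the nonzero $c\in\OO$ of class $\eta$, taken modulo
$\OO^{\times n}$.  Let $\zeta_S$ be the zeta function of $\OO$.  For
$m\neq0$, Kubota's series and the theta coefficients are
\begin{align}
D(s,m;\eta)&=\zeta_S(ns-n+1)\sum_{c\in\eta}\frac{g(m,c)}{|c|^s},
\label{def:D}\\
\tau(m;\eta)&=|m|^{1/(2n)}\res_{s=1+1/n}D(s,m;\eta).\label{def:tau}
\end{align}
The series converges absolutely for $\re(s)>3/2$, and its functional
equation takes $s$ to $2-s$.

By the \emph{Lindel\"of hypothesis for $K$} we mean the case
$\theta=1/2$ of the following statement, in which $1/2\leq\theta<1$.
\begin{quote}
$\mathrm L(\theta)$: For every $\eps>0$ and every nontrivial primitive
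Hecke character $\chi$ of $K$ of finite order, with conductor
$\mathfrak f$, one has
$L(\sigma+it,\chi)\ll_{K,\eps}(N\mathfrak f\,(1+|t|))^{\eps}$ for
$\sigma\geq\theta+\eps$.
\end{quote}

We prove the following.

\begin{theorem}\label{thm:main}
There is a constant $B=B(K,n)$ such that the following hold for all
$n^{th}$ power free $m\in\OO$, all classes $\eta$ and all real $t$.
\begin{enumerate}
\item Under the Lindel\"of hypothesis for $K$,
\[
\tau(m;\eta)\ll|m|^{\frac14-\frac1{4n}+\eps},\qquad
D(1+it,m;\eta)\ll(1+|t|)^B|m|^{\frac14-\frac1{4n}+\eps}.
\]
\item Unconditionally, for $|m|\geq16$, both bounds hold with
$|m|^{\frac14-\frac1{4n}+\eps}$ replaced by
$|m|^{1/4}\log\log|m|/\log|m|$.
\end{enumerate}
\end{theorem}

Here and below, implied constants may depend on $K,S,n,\theta$ and
$\eps$.  A fuller statement is Theorem \ref{thm:final}.  It shows that
under the same hypothesis Kubota's series itself obeys the Lindel\"of
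bound in $m$ on the strip $\frac32-\frac1{2n}<\re(s)\leq\frac32$.  By
the periodicity theorem $\tau(mv^n;\eta)=|v|^{1/2}\tau(m;\eta)$ of
\cite{kp}, the bound for $\tau$ in (1) extends to all $m\neq0$.

The hypothesis in (1) follows from the Riemann hypothesis for the
Dedekind zeta functions of the abelian extensions of $K$.  Following
work of Alp\"oge and Sernau, recent preprints give proofs of the Riemann
hypothesis for Dirichlet $L$-functions \cite{liu1} and for the zeta
functions of totally real and CM fields \cite{liu2}.  These do not
include all the Kummer extensions that we need.  A proof for Dedekind
zeta functions is announced in \cite{erh}, and such a theorem for all
number fields makes (1) unconditional.  We have not checked that work or
its scope, so we keep the hypothesis explicit.  Our method does not
reach the expected bound $|m|^\eps$ for $\tau$, and it does not apply to
cusp forms.

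The proof of (1) comes down to finding cancellation in a sum of Gauss
sums $g(m,c)$ of length about $|m|^{1/2}$.  We replace $m$ by $mu$ and
take a mean square over $u$.  The original sum recurs in this family,
nearly unchanged, whenever $u$ is the $n^{th}$ power of a large prime.
On the other hand, when we open the square and apply Hecke's functional
equation in $u$, the root numbers cancel the Gauss sums.  What remains
is a mean square of sums of Hecke characters.

Both steps have precedents.  The dualization in $u$ is the basic step in
the large sieve inequalities of Heath-Brown \cite{hb} and of Blomer,
Goldmakher and Louvel \cite{bgl}.  Dunn and Radziwi\l\l\ \cite{dr}
combined it with the Riemann hypothesis to evaluate a mean square of
cubic Gauss sums; see \cite{fdh,df} for later work on these
inequalities.  The device of recovering one sum from its repetitions at
perfect powers is taken from OpenAI's proof of the quasi-Riemann
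hypothesis \cite{oai}.  There, information about the cubic theta
function is transferred to Hecke $L$-functions.  We run the transfer in
the opposite direction, where it requires no formula for the theta
coefficients and so works for every $n$.  Part (2) is a weak
subconvexity bound in the sense of Soundararajan \cite{sound}.  It
rests on the bilinear structure of Gauss sums exploited by Heath-Brown
and Patterson \cite{hbp}.

The paper is arranged as follows.  Section \ref{sec:short} proves the
two estimates for short sums of Gauss sums, and uses no metaplectic
forms.  Section \ref{sec:kubota} recalls the functional equation of
Kubota's series and bounds the partial sums of its coefficients.
Section \ref{sec:theta} combines these to prove Theorem \ref{thm:main}.

\section{Short sums of Gauss sums}\label{sec:short}

Choose a generator $\p$ for each nonzero prime ideal of $\OO$, and let
$\MM$ be the multiplicative monoid generated by these elements.  Every
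nonzero ideal has exactly one generator in $\MM$, and has $O(1)$
generators modulo $\OO^{\times n}$.  Thus a sum over $c\in\MM$ or over
$c\in\eta$ has $O(x)$ terms with $|c|\leq x$.  The reciprocity law reads
\begin{equation}\label{eqn:recip}
\prs ab=[a,b]\prs ba\qquad\text{for coprime nonzero $a,b\in\OO$},
\end{equation}
where the root of unity $[a,b]$ is a product of Hilbert symbols over
$S$.  It depends only on the classes of $a$ and $b$.  Put
\[
\gamma(c)=\frac{g(1,c)}{|c|^{1/2}},\qquad
\gamma_w(c)=\gamma(c)\overline{\prs wc}.
\]
The next proposition collects standard facts; see \cite{bb,pat87}.

\begin{prp}\label{prp:gauss}
Let $m,c,c'\in\OO$ be nonzero.
\begin{enumerate}
\item[(i)] If $(c,c')=1$, then
$g(m,cc')=\bigl(\frac c{c'}\bigr)\bigl(\frac{c'}c\bigr)g(m,c)g(m,c')$.
\item[(ii)] We have $|\gamma(c)|=\mu^2(c)$.  If $(m,c)=1$, then
$g(m,c)=|c|^{1/2}\gamma_m(c)$.
\item[(iii)] Suppose $\p^j\|m$ with $1\leq j<n$, and let $k\geq1$.  Then
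$g(m,\p^k)=0$ unless $k=j+1$, and $|g(m,\p^{j+1})|\leq|\p|^{j+1/2}$.
\end{enumerate}
\end{prp}

It follows that
\begin{equation}\label{eqn:tm}
\gamma_w(ab)=[b,a]\prs ab^2\gamma_w(a)\gamma_w(b)
\end{equation}
for all nonzero $a,b$, both sides being zero if $(a,b)\neq1$.  The sums
to be estimated are
\[
G(N,w;\eta)=\sum_{\substack{c\in\eta\\|c|\leq N}}\gamma_w(c).
\]
We need two lemmas on Hecke characters.

\begin{lemma}\label{lemma:fe}
Let $a,a'$ be squarefree, coprime and of the same class, with $|aa'|>1$.
Put
\[
\lambda(u)=\overline{\prs ua}\prs u{a'},\qquad
L(s,\lambda)=\sum_{u\in\MM}\frac{\lambda(u)}{|u|^s}.
\]
Then $L(s,\lambda)$ is entire, grows polynomially in vertical strips,
vanishes at $s=0$, and satisfies
\[
L(s,\lambda)=\omega\,\overline{\gamma(a)}\gamma(a')\,
|aa'|^{1/2-s}X(s)L(1-s,\bar\lambda).
\]
Here $\omega$ is a root of unity depending only on the class of $a$, and
$X(s)=\zeta_S(s)/\zeta_S(1-s)$ grows polynomially on each vertical line
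in $\re(s)<0$.
\end{lemma}

\begin{proof}
The character $\lambda$ is primitive modulo $aa'$.  It is trivial on
$\OO^\times$, because $\bigl(\frac ua\bigr)=[u,a]=[u,a']=\bigl(\frac
u{a'}\bigr)$ for a unit $u$.  So it defines a nontrivial Hecke character
whose local components at $S$ are trivial.  Its completed $L$-function
is entire and has the same factors at $S$ as the completed zeta
function.  The gamma factors therefore force $L(0,\lambda)=0$.  Hecke's
functional equation, which is Poisson summation on $\OO\subset K_S$
\cite{tate}, takes the form
\[
L(s,\lambda)=\Bigl(\sum_{x\bmod aa'}\lambda(x)\,
e\Bigl(\frac x{aa'}\Bigr)\Bigr)|aa'|^{-s}X(s)L(1-s,\bar\lambda).
\]
On writing $x=x_1a'+x_2a$, the sum in parentheses becomes
\[
\overline{\prs{a'}a}\prs a{a'}\,\overline{g(-1,a)}\,g(1,a')
=[a,a'][-1,a]\,\overline{g(1,a)}\,g(1,a').\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:char}
Let $y\in\OO$ be nonzero, and suppose that the ideal $(y)$ is not an
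$n^{th}$ power.  Let $\eta\in\CC$ and $x\geq1$.  There is a constant
$\beta=\beta(K)\in(0,1)$ such that
\begin{equation}\label{eqn:landau}
\sum_{a\in\eta,\ |a|\leq x}\prs ya\ll|y|\,x^{1-\beta}.
\end{equation}
Under $\mathrm L(\theta)$ we also have
\begin{equation}\label{eqn:lind}
\sum_{a\in\eta,\ |a|\leq x}\mu^2(a)\prs ya\ll|y|^\eps x^{\theta+\eps}.
\end{equation}
\end{lemma}

\begin{proof}
We view the ideals of $\OO$ as the integral ideals of $K$ prime to $S$.
Fix a modulus $\mathfrak c$, divisible by exactly the finite places in
$S$, such that every $a\equiv1\bmod\mathfrak c$ has trivial class.  The
map sending $(a)$ to the image of $a$ in $\CC/\OO^\times$ factors
through the ray class group modulo $\mathfrak c$.  An ideal has a
generator in $\eta$ if and only if it has the same image as $\eta$, and
the number of such generators modulo $\OO^{\times n}$ is then
independent of the ideal.

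By orthogonality, each of our sums is thus a bounded linear combination
of the corresponding sums over ideals of characters
$\chi=\rho\cdot\bigl(\frac y\cdot\bigr)$, where $\rho$ is a ray class
character modulo $\mathfrak c$.  For $a\equiv1\bmod\mathfrak c$,
\eqref{eqn:recip} gives $\chi((a))=\bigl(\frac ay\bigr)$.  Hence $\chi$
is a ray class character modulo $\mathfrak c(y)$, and it is
nonprincipal because $(y)$ is not an $n^{th}$ power.

Now \eqref{eqn:landau} follows from Landau's bound for character sums
\cite{landau}, with $\beta=2/([K:\Q]+1)$.  For \eqref{eqn:lind} the
generating series is the quotient $L(s,\chi)/L(2s,\chi^2)$ of
imprimitive $L$-functions.  Under $\mathrm L(\theta)$ it is holomorphic
and $\ll(|y|(1+|s|))^\eps$ in $\re(s)\geq\theta+\eps$, and Perron's
formula gives the result.
\end{proof}

The following theorem is the heart of the paper.

\begin{theorem}\label{thm:short}
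Assume $\mathrm L(\theta)$, and put
\begin{equation}\label{eqn:alpha}
\alpha=\frac12+\theta\Bigl(1-\frac1n\Bigr).
\end{equation}
Let $w\in\OO$ be nonzero, with $n^{th}$ power free part $w_0$.  Then
\[
G(N,w;\eta)\ll N^\alpha|w|^\eps\qquad\text{for $1\leq N\leq|w_0|$}.
\]
\end{theorem}

\begin{proof}
We may assume that $N$ is large.  Put $H=N^{2\theta}$, $V=H^{1/n}$, and
\[
Q=\sum_{u\in\MM}|G(N,wu;\eta)|^2\exp(-|u|/H).
\]
There are $\gg V/\log V$ primes $\p$ with $V/2<|\p|\leq V$.  For each of
them, $G(N,w\p^n;\eta)$ is obtained from $G(N,w;\eta)$ by deleting the
$O(N/V)$ terms with $\p\mid c$.  Keeping only these $u=\p^n$ in $Q$, we
get
\begin{equation}\label{eqn:repeat}
|G(N,w;\eta)|^2\ll\frac{\log V}V\,Q+\frac{N^2}{V^2}.
\end{equation}
Since $N^{1+2\theta}/V=N^{2\alpha}$ and $N^2\leq N^{1+2\theta}$, it is
enough to prove
\begin{equation}\label{eqn:Q}
Q\ll N^{1+2\theta}|w|^\eps.
\end{equation}

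Open the square as a sum over $c,c'\in\eta$.  Write $c=da$ and $c'=da'$,
where $d\in\MM$ and $(a,a')=1$.  Both $a$ and $a'$ have class
$\eta d^{-1}$.  By \eqref{eqn:tm},
\begin{equation}\label{eqn:open}
Q=\sum_d\sum_{a,a'}\prs{d^2}a\overline{\prs{d^2}{a'}}
\gamma_w(a)\overline{\gamma_w(a')}
\sum_{\substack{u\in\MM\\(u,d)=1}}\lambda(u)\exp(-|u|/H),
\end{equation}
where $\lambda(u)=\overline{\bigl(\frac ua\bigr)}\bigl(\frac
u{a'}\bigr)$.  In this sum $d$ is squarefree and prime to $w$, with
$|d|\leq N$, and $a,a'\in\eta d^{-1}$ are squarefree and coprime, with
$|a|,|a'|\leq N/|d|$.  The $O(N)$ terms with $|aa'|=1$ contribute
$O(NH)$, which is acceptable.

Suppose $|aa'|>1$.  The sum over $u$ in \eqref{eqn:open} is
\[
\frac1{2\pi i}\int_{(2)}\Gamma(s)H^sL(s,\lambda)
\sum_{k\mid d}\frac{\mu(k)\lambda(k)}{|k|^s}\,ds,
\]
where $k\in\MM$.  Fix a small $\delta>0$ and move the contour to
$\re(s)=-\delta$.  No pole is crossed, since $L(0,\lambda)=0$.  By Lemma
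\ref{lemma:fe} the integral becomes
\[
\frac{\omega\,\overline{\gamma(a)}\gamma(a')}{2\pi i}
\int_{(-\delta)}\Gamma(s)X(s)H^s|aa'|^{1/2-s}
\sum_{k\mid d}\sum_{h\in\MM}
\frac{\mu(k)\lambda(k)\bar\lambda(h)}{|k|^s|h|^{1-s}}\,ds,
\]
where $\omega$ depends only on $\eta$ and $d$.  When this is inserted in
\eqref{eqn:open} the Gauss sums disappear, because
$\gamma_w(a)\overline{\gamma(a)}=\overline{\bigl(\frac wa\bigr)}$ and
likewise for $a'$.  The residue symbols that remain combine to
$\bigl(\frac ya\bigr)\overline{\bigl(\frac y{a'}\bigr)}$, with
\[
y=hd^2(kw)^{n-1}.
\]
Therefore
\begin{equation}\label{eqn:dual}
Q\ll NH+N^\delta\sum_d\sum_{k\mid d}\sum_{h\in\MM}
\frac1{|h|^{1+\delta}}\int_{(-\delta)}|\Gamma(s)X(s)C(s)|\,|ds|,
\end{equation}
where, with $a,a'$ restricted as in \eqref{eqn:open},
\[
C(s)=C_{d,k,h}(s)=\sum_{|aa'|>1}\prs ya\overline{\prs y{a'}}
|aa'|^{1/2-s}.
\]

Consider first the terms in which $(y)$ is not an $n^{th}$ power.
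Restore the $O(1)$ pairs with $|aa'|=1$, and remove the condition
$(a,a')=1$ by M\"obius inversion.  This gives
\[
C(s)=O(1)+\sum_{\substack{f\in\MM,\ (f,y)=1\\|df|\leq N}}
\mu(f)|f|^{1-2s}P_f(s)\overline{P_f(\bar s)},
\]
where
\[
P_f(s)=\sum_{\substack{a\in\eta(df)^{-1}\\|a|\leq N/|df|}}
\mu^2(a)\prs{yf^n}a|a|^{1/2-s}.
\]
The factor $f^n$ serves to impose $(a,f)=1$.  Apply \eqref{eqn:lind}
with $\eps=\delta/4$ and sum by parts.  As $|d|,|k|,|f|\leq N\leq|w|$,
we find on $\re(s)=-\delta$ that
\[
P_f(s)\ll(1+|s|)\,(N/|df|)^{1/2+\theta}\,|h|^{\delta/4}|w|^{O(\delta)}.
\]
Since $\sum_{|f|\leq N}|f|^{-2\theta}\ll\log N$, it follows that
\[
C(s)\ll(1+|s|)^2\,(N/|d|)^{1+2\theta}\,|h|^{\delta/2}|w|^{O(\delta)}.
\]
With this bound the sums and the integral in \eqref{eqn:dual} converge.
These terms thus contribute $\ll N^{1+2\theta}|w|^{O(\delta)}$.

Now suppose that $(y)$ is an $n^{th}$ power.  A prime $\p\mid w$ does
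not divide $dk$, so $\ord_\p h\equiv\ord_\p w\bmod n$.  Hence
$w_0\mid h$.  The trivial bound $C(s)\ll(N/|d|)^{3+2\delta}$ shows that
these terms contribute
\[
\ll N^{3+3\delta}/|w_0|\leq N^{2+3\delta}.
\]
Taking $\delta$ small in terms of $\eps$ proves \eqref{eqn:Q}.
\end{proof}

For the unconditional estimate, put
\[
\ell(x)=\frac{\log\log16x}{\log16x}\qquad(x\geq1).
\]
This function is decreasing, and
\begin{equation}\label{eqn:ell}
\ell(x/k)\leq(1+\log k)\,\ell(x)\ll k^{1/10}\ell(x)
\qquad(1\leq k\leq x).
\end{equation}

\begin{theorem}\label{thm:weak}
Uniformly in $w\neq0$ and $N\geq1$, we have $G(N,w;\eta)\ll N\ell(N)$.
\end{theorem}

\begin{proof}
Again let $N$ be large.  With $\beta$ as in \eqref{eqn:landau}, let
$\PP$ be the set of primes with $(\log N)^2<|\p|\leq N^{\beta/(n+2)}$.
Let $\nu(c)$ be the number of $\p\in\PP$ dividing $c$.  By the upper
bound sieve, the number of terms of $G(N,w;\eta)$ with $\nu(c)=0$ is
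\[
\ll N\prod_{\p\in\PP}(1-|\p|^{-1})\ll N\ell(N).
\]
Since $\gamma_w$ is supported on squarefree elements, the other terms
sum to
\begin{equation}\label{eqn:ramare}
\sum_{\p\in\PP}\ \sum_{\substack{a\in\eta\p^{-1}\\|\p a|\leq N}}
\frac{\gamma_w(\p a)}{\nu(a)+1}.
\end{equation}
This is Ramar\'e's identity \cite[Chapter 17]{fi}.

Let $\Sigma$ be the part of \eqref{eqn:ramare} in which $\p$ has a fixed
class and $R<|\p|\leq2R$.  Then $a$ has a fixed class $\eta'$, and
\eqref{eqn:tm} gives
\[
|\Sigma|\leq\sum_{\substack{a\in\eta'\\|a|\leq N/R}}
\Bigl|\sum_{\p:\ |\p a|\leq N}\gamma_w(\p)\prs\p a^2\Bigr|.
\]
By Cauchy's inequality,
\[
|\Sigma|^2\ll\frac NR\sum_{\p,\p'}\Bigl|
\sum_{\substack{a\in\eta'\\|\p a|,\,|\p'a|\leq N}}
\prs{\p^2(\p')^{n-2}}a\Bigr|.
\]
If $\p\neq\p'$, the numerator does not generate an $n^{th}$ power,
because $n\geq3$.  We use \eqref{eqn:landau} for these pairs and the
trivial bound when $\p=\p'$.  The result is
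\[
|\Sigma|^2\ll\frac NR\bigl(N+R^{n+2}N^{1-\beta}\bigr)\ll\frac{N^2}R.
\]
Summing over the classes and over dyadic $R\geq(\log N)^2$ shows that
\eqref{eqn:ramare} is $O(N/\log N)$.
\end{proof}

\section{Kubota's Dirichlet series}\label{sec:kubota}

We use the metaplectic group only through the next theorem, which is due
to Kubota \cite{kub} and to Kazhdan and Patterson \cite{kp}.  For the
series \eqref{def:D} it is made explicit by Eckhardt and Patterson
\cite{ep}; see also \cite[Sections 2 and 3]{bh} and \cite{bb}.  Put
\[
p(s)=(s-1)^2-n^{-2},\qquad D^*(s,m;\eta)=p(s)D(s,m;\eta).
\]

\begin{theorem}\label{thm:kp}
For each $m\neq0$ the function $D^*(s,m;\eta)$ is entire and grows
polynomially in vertical strips.  It satisfies
\begin{equation}\label{eqn:feD}
D^*(s,m;\eta)=|m|^{1-s}\sum_{\eta'\in\CC}
T_{\eta\eta'}(s)D^*(2-s,m;\eta').
\end{equation}
The functions $T_{\eta\eta'}$ depend on $m$ only through its class.
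They are holomorphic in $\re(s)<1$ and grow polynomially in each closed
vertical strip in that half-plane.
\end{theorem}

Each $T_{\eta\eta'}(s)$ is the product of
\[
\Bigl(\frac{\Gamma(n-ns)\Gamma(s-1)}
{\Gamma(1-s)\Gamma(ns-n)}\Bigr)^{[K:\Q]/2},
\]
an exponential, and a rational function of the $(Nv)^{-s}$ for finite
$v\in S$.  As there are finitely many classes, bounds for
$T_{\eta\eta'}$ are uniform in $m$.

From now on $m$ is $n^{th}$ power free.  Write
\[
D(s,m;\eta)=\sum_{r\geq1}a_\eta(r)\,r^{1/2-s},\qquad
A(x)=\max_{\eta\in\CC}\Bigl|\sum_{r\leq x}a_\eta(r)\Bigr|.
\]
To express these partial sums through $G$, we separate off the primes
dividing $m$.  This is the analogue of the reduction in \cite[Section
3]{cg}.

\begin{lemma}\label{lemma:remove}
Let $b$ run over the products $\prod_{\p\in J}\p^{1+\ord_\p m}$, where
$J$ is any set of primes dividing $m$.  Then
\[
A(x)\leq\sum_b\sum_{v\in\MM}\frac{|g(m,b)|}{|b|^{1/2}}\,|v|^{n/2-1}
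\max_{\eta}\Bigl|G\Bigl(\frac x{|bv^n|},mb^{n-2};\eta\Bigr)\Bigr|.
\]
Moreover $w=mb^{n-2}$ satisfies $|w|\leq|m|^{2n}$ and
$|w_0|\geq|m|/|b|$.
\end{lemma}

\begin{proof}
In \eqref{def:D} write $c=bc'$, where $b\in\MM$ is composed of primes
dividing $m$ and $(c',m)=1$.  By Proposition \ref{prp:gauss} and
\eqref{eqn:recip},
\[
\frac{g(m,c)}{|c|^{1/2}}
=[c',b]\prs b{c'}^2\frac{g(m,b)}{|b|^{1/2}}\gamma_m(c')
=[c',b]\frac{g(m,b)}{|b|^{1/2}}\gamma_w(c').
\]
This vanishes unless $b$ has the stated form.  The factor $[c',b]$ is
constant for $c'\in\eta b^{-1}$.  The condition $(c',m)=1$ may be
dropped, since otherwise $\gamma_w(c')=0$.  The inequality now follows
from
\[
\zeta_S(ns-n+1)=\sum_{v\in\MM}|v|^{n/2-1}|v^n|^{1/2-s}.
\]
For the last assertion, note that $|b|\leq|m|^2$.  Also, the part of $m$
prime to $b$ divides $w_0$ and has norm at least $|m|/|b|$.
\end{proof}

\begin{theorem}\label{thm:A}
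Uniformly in $n^{th}$ power free $m$, we have
\begin{equation}\label{eqn:A1}
A(x)\ll x\ell(x)\qquad(x\geq1).
\end{equation}
Under $\mathrm L(\theta)$, with $\alpha$ as in \eqref{eqn:alpha}, we
also have
\begin{equation}\label{eqn:A2}
A(x)\ll x^\alpha|m|^\eps\qquad(1\leq x\leq|m|).
\end{equation}
\end{theorem}

\begin{proof}
Only terms with $|bv^n|\leq x$ occur in Lemma \ref{lemma:remove}.
Theorem \ref{thm:weak} and \eqref{eqn:ell} give
\[
A(x)\ll x\ell(x)\sum_v|v|^{-1-2n/5}\sum_b|g(m,b)|\,|b|^{-7/5}.
\]
The sum over $v$ converges.  By Proposition \ref{prp:gauss} the sum over
$b$ is at most $\prod_\p(1+|\p|^{-13/10})$.  This proves \eqref{eqn:A1}.

If $x\leq|m|$, then $x/|bv^n|\leq|w_0|$ in every term, so Theorem
\ref{thm:short} applies.  Using $|g(m,b)|\leq|b|$ we obtain
\[
A(x)\ll x^\alpha|m|^\eps\sum_v|v|^{-1-n(\alpha-1/2)}
\sum_b|b|^{1/2-\alpha}.
\]
Since $\alpha>1/2$ and there are $O(|m|^\eps)$ values of $b$, this
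proves \eqref{eqn:A2}.
\end{proof}

\section{The theta coefficients}\label{sec:theta}

It remains to pass from partial sums to the values and the residue of
$D(s,m;\eta)$.  We use an approximate functional equation of length
$M=|m|^{1/2}$.  Let $s=\sigma+it$ with $1\leq\sigma\leq3/2$.  Since
$D^*$ is entire,
\[
D^*(s,m;\eta)=\frac1{2\pi i}\Bigl(\int_{(2)}-\int_{(-2)}\Bigr)
D^*(s+z,m;\eta)\,M^z\exp(z^2)\frac{dz}z.
\]
Apply \eqref{eqn:feD} in the second integral, and note that
$p(2-s)=p(s)$.  Both Dirichlet series then converge absolutely, and
expanding them gives
\begin{equation}\label{eqn:afe}
D^*(s,m;\eta)=M^{1/2-s}\sum_{r\geq1}\Bigl(a_\eta(r)U(r/M)
-\sum_{\eta'}a_{\eta'}(r)U_{\eta'}(r/M)\Bigr),
\end{equation}
where
\begin{align*}
U(x)&=\frac1{2\pi i}\int_{(2)}p(s+z)\,x^{1/2-s-z}\exp(z^2)\frac{dz}z,\\
U_{\eta'}(x)&=\frac1{2\pi i}\int_{(-2)}p(s+z)T_{\eta\eta'}(s+z)\,
x^{s+z-3/2}\exp(z^2)\frac{dz}z.
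\end{align*}

For $x\geq1$ we estimate these integrals where they stand.  For $x\leq1$
we move the first to $\re(z)=-2$, collecting the residue at $z=0$.  We
move the second to $\re(s+z)=5/6$, which crosses no pole by Theorem
\ref{thm:kp}.  Put $\kappa=\max(\sigma-\frac12,\frac23)$.  If $W$ is $U$
or one of the $U_{\eta'}$, we find that
\[
|W(x)|+|xW'(x)|\ll(1+|t|)^B
\begin{cases}
x^{-\kappa}&\text{if $x\leq1$,}\\
x^{-2}&\text{if $x\geq1$,}
\end{cases}
\]
for some $B=B(K,n)$.  Summation by parts in \eqref{eqn:afe} therefore
yields
\begin{equation}\label{eqn:parts}
\frac{|D^*(s,m;\eta)|}{(1+|t|)^B}\ll M^{1/2-\sigma}
\Bigl(\int_{1/M}^1\frac{A(Mx)}{x^{1+\kappa}}\,dx
+\int_1^\infty\frac{A(Mx)}{x^3}\,dx\Bigr).
\end{equation}

Assume $\mathrm L(\theta)$.  As $n\geq3$, we have
\begin{equation}\label{eqn:alphalow}
\alpha\geq1-\frac1{2n}\geq\max\Bigl(\frac56,\ \frac12+\frac1n\Bigr).
\end{equation}
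We use \eqref{eqn:A2} for $x\leq M$ and \eqref{eqn:A1} for $x>M$.  The
second integral in \eqref{eqn:parts} is then $\ll M^\alpha|m|^\eps$.
The first is
\[
\ll(M^\alpha+M^\kappa)|m|^\eps\ll(M^\alpha+M^{\sigma-1/2})|m|^\eps.
\]
So the right side of \eqref{eqn:parts} is
$\ll(1+M^{1/2+\alpha-\sigma})|m|^\eps$.

Now make no hypothesis, and let $\sigma\leq4/3$, so that
$\kappa\leq5/6$.  By \eqref{eqn:A1} and \eqref{eqn:ell}, we have
$A(Mx)\ll M\ell(M)x^{9/10}$ for $1/M\leq x\leq1$, and
$A(Mx)\ll M\ell(M)x$ for $x\geq1$.  Both integrals in \eqref{eqn:parts}
are thus $\ll M\ell(M)\ll M\ell(|m|)$.

Finally, \eqref{def:tau} says that
\[
\tau(m;\eta)=\frac n2\,|m|^{1/(2n)}D^*(1+\tfrac1n,m;\eta).
\]
At $\sigma=1+1/n$ we have $\sigma\leq4/3$, and
$\frac12+\alpha-\sigma\geq0$ by \eqref{eqn:alphalow}.  We have proved
the following theorem.

\begin{theorem}\label{thm:final}
Let $n\geq3$, let $m\in\OO$ be $n^{th}$ power free, and let
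$s=\sigma+it$.
\begin{enumerate}
\item Assume $\mathrm L(\theta)$, and put $\sigma_0=1+\theta(1-1/n)$.
For $1\leq\sigma\leq3/2$ we have
\[
D^*(s,m;\eta)\ll(1+|t|)^B|m|^\eps\bigl(1+|m|^{(\sigma_0-\sigma)/2}\bigr).
\]
Moreover $\tau(m;\eta)\ll|m|^{\theta(n-1)/(2n)+\eps}$.
\item Unconditionally, for $1\leq\sigma\leq4/3$ we have
\[
D^*(s,m;\eta)\ll(1+|t|)^B|m|^{3/4-\sigma/2}\,\ell(|m|).
\]
Moreover $\tau(m;\eta)\ll|m|^{1/4}\ell(|m|)$.
\end{enumerate}
\end{theorem}

Part (1) improves on convexity as soon as $\theta<n/(2n-2)$.  Since
$|p(1+it)|\geq n^{-2}$, Theorem \ref{thm:main} follows on taking
$\theta=1/2$ and $\sigma=1$.

\end{document}
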